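\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{A Short Proof of the Recovery Threshold of Weighted $\ell_1$ Minimization for Nonuniform Sparse Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give an elementary proof of the theorem of Khajehnejad, Xu, Avestimehr and Hassibi on the number of Gaussian measurements from which weighted $\ell_1$ minimization recovers a nonuniformly sparse signal. We bound the failure probability above and below in terms of two sums of independent random variables. These are the weighted sum and the number of the entries of a Gaussian vector that survive soft thresholding. The proof uses only Lagrange multipliers, the rotation invariance of the Gaussian distribution and the Chernoff bound. It yields the threshold in its original form, with exponentially small failure probability, for all positive weights and any number of classes. It also shows that the threshold is sharp.
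\end{abstract}

\section{Introduction}

A sparse vector can be recovered from a small number of random linear measurements by $\ell_1$ minimization. For Gaussian measurements, the required number was found by Donoho and Tanner \cite{D,DT} from the geometry of randomly projected polytopes. When some groups of entries are known to be sparser than others, it pays to give them larger weights in the objective. Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH} analyzed this situation. Their main result \cite[Theorem 4.3]{KXAH} is an explicit threshold $\delta_c$ for the ratio of measurements to dimension, above which the failure probability is exponentially small. They expand a Grassmann angle into internal and external angles, derive an integral for each angle, and estimate the integrals by large deviations and Laplace's method.

Two other approaches have since been applied to this model. The first rests on Gordon's escape through a mesh theorem \cite{G}, which entered compressed sensing through \cite{RV,S09,CRPW}. It was used for the weighted problem by Krishnaswamy, Oymak and Hassibi \cite{KOH} and by Oymak, Khajehnejad and Hassibi \cite{OKH}. This is the shortest earlier route we know. It consists of a Gaussian width estimate on top of two substantial theorems, namely Gordon's min--max comparison inequality and Gaussian concentration for Lipschitz functions. The second approach, taken by Flinth \cite{F} and by D\'iaz, Junca, Rinc\'on and Velasco \cite{DJRV}, uses the statistical dimension theory of Amelunxen, Lotz, McCoy and Tropp \cite{ALMT}. That theory depends on the conic kinematic and Steiner formulas and on the concentration of intrinsic volumes. Both approaches end at a formula different from that of \cite{KXAH}, so a comparison of the formulas is still needed. Stojnic \cite{S13} made this comparison in the unweighted case.

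The proof given here uses none of these theorems, and computes no angle, width or statistical dimension. We project an auxiliary Gaussian vector onto the cone of descent directions. By symmetry, the failure probability is within a factor of two of the probability that the projection lands on a face of dimension larger than the number of measurements. The projection is a soft thresholding, so that dimension is a count of surviving entries. Monotonicity allows us to replace the random thresholding level by a fixed one, and the Chernoff bound then applies. One substitution connects the result with $\delta_c$.

Several ingredients have precedents. The inequality of Lemma \ref{lem:sym} is a known consequence of the conic Crofton formula and the interlacing inequality of \cite{ALMT}. The idea of using invariance one face at a time comes from the proof of the kinematic formula by Amelunxen and Lotz \cite{AL}. We prove the lemma directly, and accepting the factor of two removes the need for the Gauss--Bonnet relation. The projection onto the weighted descent cone was computed in \cite{DJRV}, where the dimension of its face is sampled in a Monte Carlo algorithm. Our final substitution is a weighted form of the one in \cite{S13}. What we add is the reduction to two independent-summand statistics in Theorem \ref{thm:finite}, which takes the place of all the concentration theory, and the self-contained proof that results.

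Sections \ref{sec:notation} and \ref{sec:model} fix the notation and the model, and Section \ref{sec:results} states the results. The whole proof of the main theorem is in Section \ref{sec:proof}, and Section \ref{sec:conclusion} concludes. The appendix proves two complements on which the main theorem does not depend.

\section{Basic Definitions and Notations}
\label{sec:notation}

Boldface letters denote vectors and matrices, and calligraphic letters denote geometric objects. Logarithms are natural, and $H(p)=-p\log p-(1-p)\log(1-p)$. We write $Z$ for a standard normal variable, $\varphi$ and $\Phi$ for its density and distribution function, and $q(x)=2\Phi(-x)$. For $x\ge0$,
\begin{equation}\label{eq:normal}
\Prob\{|Z|>x\}=q(x),\qquad \E(|Z|-x)_+=2\varphi(x)-xq(x),\qquad \E e^{-x|Z|}=e^{x^2/2}q(x),
\end{equation}
and the last identity holds for all real $x$. We use two textbook facts.
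\begin{itemize}
\item \textbf{Lagrange multipliers.} Let $D\subset\R^n$ be finite. A point $\z$ of the cone $\{\z:\A\z=0,\ \langle\h,\z\rangle\le0\ \forall\h\in D\}$ is the point of that cone nearest to $\g$ if and only if, for some $\bfeta$, the vector $\g-\z-\A^T\bfeta$ is a nonnegative combination of those $\h\in D$ with $\langle\h,\z\rangle=0$.
\item \textbf{Chernoff bound.} Fix finitely many distributions with finite moment generating functions, and fix $\epsilon>0$. There is $\kappa>0$ such that every sum $X$ of $n$ independent variables, each having one of these distributions, satisfies $\Prob\{|X-\E X|\ge\epsilon n\}\le2e^{-\kappa n}$.
\end{itemize}

\section{Problem Description}
\label{sec:model}

The set $\{1,\dots,n\}$ is partitioned into classes $K_1,\dots,K_u$ with $|K_j|=\gamma_jn$. The signal $\x_0$ has support $S$, with $|S\cap K_j|=p_j\gamma_jn$ and $p_j\in[0,1]$.\footnote{As in \cite{KXAH}, we treat these sizes as integers. Rounding them shifts the means in Section \ref{sec:threshold} by $O(1)$, which does not affect the argument.} The $m\times n$ matrix $\A$ has i.i.d.\ standard normal entries. The signal may be fixed, or random and independent of $\A$, in which case we condition on it. Given weights $\omega_1,\dots,\omega_u>0$, put $w_i=\omega_j$ for $i\in K_j$. Let $E$ be the event that $\x_0$ is the unique solution of
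\[
\min_{\A\x=\A\x_0}\ \sum_{i=1}^n w_i|x_i|.
\]
The parameters $\gamma_j,p_j,\omega_j$ stay fixed as $n\to\infty$, and we abbreviate
\[
\rho=\sum_j\gamma_jp_j,\qquad r_j=\gamma_j(1-p_j),\qquad \Omega=\sum_j\omega_j^2\gamma_jp_j .
\]
We assume $0<\rho<1$. This excludes only the zero signal and the signal with no zero entry, for which the formulas of \cite{KXAH} are undefined. The problem is to decide for which ratios $m/n$ the probability $\Prob\{E^c\}$ tends to zero.

\section{Summary of Main Results}
\label{sec:results}

Let $\g$ be a standard normal vector in $\R^n$, independent of $\A$. For $t\ge0$ define
\begin{equation}\label{eq:YN}
Y(t)=\sum_{i\in S}w_i(g_i-tw_i)+\sum_{i\notin S}w_i(|g_i|-tw_i)_+,\qquad
N(t)=|S|+\#\{i\notin S:|g_i|>tw_i\}.
\end{equation}
These two sums control recovery in every dimension.

\begin{thm}\label{thm:finite}
For all $m\ge1$ and $t\ge0$,
\[
\Prob\{Y(t)\le0\ \text{ and }\ N(t)>m+1\}\ \le\ \Prob\{E^c\}\ \le\ 2\,\Prob\{Y(t)\le0\ \text{ or }\ N(t)>m+1\}.
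\]
\end{thm}

From the upper bound we deduce the main theorem. Theorem 4.3 of \cite{KXAH} is the case $u=2$, $(\omega_1,\omega_2)=(1,\omega)$. The entropy there is in bits and is multiplied by $\log2$.

\begin{thm}[Khajehnejad, Xu, Avestimehr and Hassibi]\label{thm:main}
For $\tau$ in the box $\B=\prod_j[0,r_j]$, put $\lambda=\sum_j\tau_j$, $\alpha_j=r_j-\tau_j$ and $c=\Omega+\sum_j\omega_j^2\tau_j$. Let $\psi=\psi_{com}-\psi_{int}-\psi_{ext}$ and
\[
\boxed{\ \delta_c=\min\{\delta\mid \psi(\tau)<0\ \text{ for all }\tau\in\B\text{ with }\lambda>\delta-\rho\}.\ }
\]
If $\delta>\delta_c$ and $m\ge\delta n$, then $\Prob\{E^c\}$ is exponentially small in $n$. The three exponents are defined as follows.
\begin{enumerate}
\item (Combinatorial exponent) With the terms having $r_j=0$ omitted,
\[
\psi_{com}(\tau)=\sum_jr_jH(\tau_j/r_j)+\lambda\log2 .
\]
\item (External angle exponent) Let $G(x)=\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$, and let $x_0$ be the positive root of $2cx=\sum_j\alpha_j\omega_jG'(\omega_jx)/G(\omega_jx)$. Then
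\[
\psi_{ext}(\tau)=cx_0^2-\sum_j\alpha_j\log G(\omega_jx_0).
\]
\item (Internal angle exponent) Let
\[
b=\frac1\lambda\sum_j\omega_j^2\tau_j,\qquad Q(s)=\frac1\lambda\sum_j\tau_j\omega_j\frac{\varphi(\omega_js)}{\Phi(\omega_js)},\qquad \Lambda_1(s)=\frac{s^2}2+\log(2\Phi(s)).
\]
Let $s^*$ be the root of $-s/Q(s)=\lambda/(\lambda b+\Omega)$, and put $y=bs^*+Q(s^*)$. Then
\[
\psi_{int}(\tau)=\lambda\Big(s^*y-\frac1\lambda\sum_j\tau_j\Lambda_1(\omega_js^*)+\frac{\lambda y^2}{2\Omega}+\log2\Big).
\]
\end{enumerate}
\end{thm}

At the two corners of $\B$ where these formulas degenerate, we use the limiting values $\psi_{int}(0)=0$ and $\psi_{ext}(r)=0$, where $r=(r_1,\dots,r_u)$.

The hypothesis is printed as $\delta\ge\delta_c$ in \cite{KXAH}, although the derivation in Section 5.2.3 of that paper takes $\delta$ greater than $\delta_c$. The strict inequality is necessary, by part (c) of the next theorem. To state it, define
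\begin{equation}\label{eq:means}
\mu(t)=\sum_jr_j\omega_j\big(2\varphi(\omega_jt)-\omega_jt\,q(\omega_jt)\big)-\Omega t,\qquad
\nu(t)=\rho+\sum_jr_jq(\omega_jt).
\end{equation}
By \eqref{eq:normal}, $\mu$ decreases continuously and strictly from $\mu(0)>0$ to $-\infty$. Let $t^*>0$ be its zero, and put $\delta^*=\nu(t^*)$.

\begin{thm}\label{thm:sharp}
(a) $\delta_c=\delta^*$. (b) If $\delta<\delta_c$ and $m\le\delta n$, then $\Prob\{E\}$ is exponentially small in $n$. (c) If $m=\delta_cn+O(1)$, then $\liminf_n\Prob\{E^c\}>0$.
\end{thm}

That the transition is sharp was already known in terms of the statistical dimension \cite{ALMT,F}. Finally, the proof in \cite{KXAH} also provides a rate of decay, from which the sectional and strong thresholds are obtained there by union bounds. Our method gives the same rate.

\begin{thm}\label{thm:rate}
If $\delta<1$ and $m\ge\delta n$, then
\[
\Prob\{E^c\}\le\exp\Big(n\sup\{\psi(\tau):\tau\in\B,\ \lambda>\delta-\rho\}+O(\sqrt n)\Big).
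\]
\end{thm}

\section{Derivation of the Main Results}
\label{sec:proof}

Changing the signs of columns of $\A$ preserves its distribution, so we may assume that $\x_0$ is positive on $S$. Put
\[
f(\z)=\sum_{i\in S}w_iz_i+\sum_{i\notin S}w_i|z_i|,\qquad \C=\{\z:f(\z)\le0\}.
\]
Replacing $\x_0$ by $\x_0+\z$ changes the objective by at least $f(\z)$, and by exactly $f(\z)$ when $\z$ is small. Since $f$ is positively homogeneous, we obtain the usual null space condition:
\begin{equation}\label{eq:null}
E^c=\big\{\C\cap\ker\A\ne\{0\}\big\}.
\end{equation}
We have $f(\z)=\max_{\h\in D}\langle\h,\z\rangle$, where $D$ is the set of vectors with $h_i=w_i$ on $S$ and $h_i=\pm w_i$ off $S$. For $\z\in\C$, let $D(\z)=\{\h\in D:\langle\h,\z\rangle=0\}$ be the set of active constraints. Let $\hat\z$ be the point of $\C$ nearest to $\g$, and let
\[
V=\dim D(\hat\z)^\perp .
\]
In geometric terms, $V$ is the dimension of the smallest face of $\C$ containing $\hat\z$.

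\subsection{Bounds on the Failure Probability}

\begin{lem}\label{lem:sym}
$\Prob\{V>m\}\le\Prob\{E^c\}\le2\,\Prob\{V>m\}$.
\end{lem}

\begin{proof}
Let $\hat\z_\A$ be the point of $\C\cap\ker\A$ nearest to $\g$. On $E$ it is zero, by \eqref{eq:null}. Given any $\A$ for which $E$ fails, choose $\z\ne0$ in $\C\cap\ker\A$. With probability $1/2$ we have $\langle\g,\z\rangle>0$. A small positive multiple of $\z$ is then closer to $\g$ than the origin is, so $\hat\z_\A\ne0$. It therefore suffices to prove
\begin{equation}\label{eq:identity}
\Prob\{\hat\z_\A\ne0\}=\Prob\{V>m\}.
\end{equation}

Fix $J\subseteq D$. Let $\cL=J^\perp$, let $\F=\{\z\in\C:D(\z)=J\}\subseteq\cL$, and let $\cP\subseteq\cL^\perp$ be the set of nonnegative combinations of $J$. Both $\F$ and $\cP$ are invariant under positive scaling. In orthonormal coordinates adapted to $\cL\oplus\cL^\perp$, write $\g=(\g_1,\g_2)$ and $\A=(\A_1\ \A_2)$. The four blocks are independent and standard normal. The multiplier rule, without equality constraints, gives
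\[
\Prob\{\hat\z\in\F\}=\Prob\{\g_1\in\F\}\,\Prob\{\g_2\in\cP\}.
\]
With the constraints $\A\z=0$, it says that $\hat\z_\A\in\F\setminus\{0\}$ if and only if there are $\z\in\cL$ and $\bfeta\in\R^m$ with
\begin{equation}\label{eq:kkt}
\A_1\z=0,\qquad \g_1=\z+\A_1^T\bfeta,\qquad \z\in\F\setminus\{0\},\qquad \g_2-\A_2^T\bfeta\in\cP.
\end{equation}
If $\dim\cL\le m$, then $\A_1$ is almost surely injective, and \eqref{eq:kkt} has probability zero.

If $\dim\cL>m$, then $\A_1$ almost surely has rank $m$, and the first two conditions determine $\z$ and $\bfeta$ from $(\g_1,\A_1)$. In particular, $\z$ is the orthogonal projection of $\g_1$ onto $\ker\A_1$. This vector is almost surely nonzero, and its distribution is invariant under the orthogonal group of $\cL$. Its direction is thus uniform, so the third condition has probability $\Prob\{\g_1\in\F\}$. Given $(\g_1,\A_1)$, the vector $\g_2-\A_2^T\bfeta$ is distributed as $(1+\|\bfeta\|^2)^{1/2}\g_2$. So the fourth condition has conditional probability $\Prob\{\g_2\in\cP\}$. We have shown that
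\[
\Prob\{\hat\z_\A\in\F\setminus\{0\}\}=
\begin{cases}\Prob\{\hat\z\in\F\}&\text{if }\dim\cL>m,\\ 0&\text{otherwise.}\end{cases}
\]
As $J$ varies, the sets $\F$ partition $\C$. Summing over $J$ gives \eqref{eq:identity}.
\end{proof}

\subsection{Computation of the Face Dimension}
\label{sec:face}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For $t\ge0$, the function $\frac12\|\z-\g\|^2+tf(\z)$ is minimized, one coordinate at a time, by the soft thresholding
\[
z_i(t)=g_i-tw_i\quad(i\in S),\qquad z_i(t)=\operatorname{sgn}(g_i)(|g_i|-tw_i)_+\quad(i\notin S).
\]
By \eqref{eq:YN}, $f(\z(t))=Y(t)$, and $\z(t)$ has $n-N(t)$ zero entries outside $S$. The function $Y$ decreases continuously and strictly to $-\infty$, and $N$ is nonincreasing. We claim that
\begin{equation}\label{eq:mono}
Y(t)>0\ \Longrightarrow\ V\le N(t)-1,\qquad\qquad Y(t)\le0\ \Longrightarrow\ V\ge N(t)-1 .
\end{equation}
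If $Y(0)=f(\g)<0$, then $\hat\z=\g$, $V=n$ and $Y(t)<0$, so \eqref{eq:mono} holds. Otherwise $Y(T)=0$ for a unique $T\ge0$. Then $\z(T)\in\C$, and every $\z\in\C$ satisfies
\[
\tfrac12\|\z-\g\|^2\ \ge\ \tfrac12\|\z-\g\|^2+Tf(\z)\ \ge\ \tfrac12\|\z(T)-\g\|^2 .
\]
Hence $\hat\z=\z(T)$. Since $f(\hat\z)=0$, a vector $\h\in D$ is active exactly when its signs agree with the nonzero entries of $\hat\z$ outside $S$. Its signs at the other $n-N(T)$ positions outside $S$ are free. The span of $D(\hat\z)$ is therefore generated by the coordinate vectors at those positions and one further vector, which is nonzero on $S$. Thus $V=N(T)-1$. As $Y(t)>0$ exactly when $t<T$, the monotonicity of $N$ gives \eqref{eq:mono}.

By \eqref{eq:mono}, the conditions $Y(t)\le0$ and $N(t)>m+1$ together imply $V>m$, and $V>m$ implies at least one of them. Lemma \ref{lem:sym} completes the proof.
\end{proof}

\subsection{Derivation of the Critical Threshold}
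\label{sec:threshold}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed $t$, each of $Y(t)$ and $N(t)$ is a sum of $n$ independent terms with at most $2u$ different distributions. By \eqref{eq:normal}, their means are $n\mu(t)$ and $n\nu(t)$. Suppose that $\delta>\delta^*$ and $m\ge\delta n$. Choose $t$ slightly below $t^*$, so that $\mu(t)>0$ and $\nu(t)<\delta$. By the Chernoff bound, the events $Y(t)\le0$ and $N(t)>m+1$ both have exponentially small probability. By Theorem \ref{thm:finite}, so does $E^c$.

It remains to check that $\delta_c\ge\delta^*$. Consider the expected fractions of surviving entries,
\[
\tau_j^*=r_jq(\omega_jt^*).
\]
They satisfy $\sum_j\tau^*_j=\delta^*-\rho$. If $\psi(\tau^*)=0$, then no $\delta<\delta^*$ meets the condition defining $\delta_c$, and we are done.

To evaluate $\psi$ at a point $\tau\ne0,r$, put $a=-s^*$ and $v=\sqrt2\,x_0$. Since $\lambda b+\Omega=c$ and $G(x/\sqrt2)=1-q(x)$, the equations for $s^*$ and $x_0$ become
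\begin{equation}\label{eq:roots}
ca=\sum_j\tau_j\frac{2\omega_j\varphi(\omega_ja)}{q(\omega_ja)},\qquad\qquad
cv=\sum_j\alpha_j\frac{2\omega_j\varphi(\omega_jv)}{1-q(\omega_jv)} .
\end{equation}
The first says that $Q(s^*)=ca/\lambda$, so $y=a\Omega/\lambda$. Substituting gives $\psi_{int}=\lambda\log2-I(a)$ and $\psi_{ext}=U(v)$, where
\[
I(a)=\frac{ca^2}2+\sum_j\tau_j\log q(\omega_ja),\qquad U(v)=\frac{cv^2}2-\sum_j\alpha_j\log\big(1-q(\omega_jv)\big).
\]
Therefore
\begin{equation}\label{eq:psi}
\psi(\tau)=\sum_jr_jH(\tau_j/r_j)+I(a)-U(v).
\end{equation}
The equations \eqref{eq:roots} are $I'(a)=0$ and $U'(v)=0$. Each has exactly one root, because $I$ on $\R$ and $U$ on $(0,\infty)$ are strictly convex and tend to infinity at both ends. Indeed, $I(a)=\Omega a^2/2+\sum_j\tau_j\log\E e^{-\omega_ja|Z|}$, and $1-q$ is concave on $(0,\infty)$ and vanishes at $0$.

Now take $\tau=\tau^*$ and try $a=v=t^*$. Both equations in \eqref{eq:roots} reduce to $ct^*=2\sum_jr_j\omega_j\varphi(\omega_jt^*)$, which is the equation $\mu(t^*)=0$. So both roots equal $t^*$. The quadratic terms in \eqref{eq:psi} cancel, and with $q_j=q(\omega_jt^*)$ we get
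\[
\psi(\tau^*)=\sum_jr_j\big(H(q_j)+q_j\log q_j+(1-q_j)\log(1-q_j)\big)=0.\qedhere
\]
\end{proof}

\section{Conclusion and Future Work}
\label{sec:conclusion}

We derived the threshold of \cite{KXAH} from a symmetry argument and the Chernoff bound. The proof also explains the threshold. It is the fraction of entries that lie in the support or survive soft thresholding, at the level where the thresholded Gaussian vector reaches the boundary of the descent cone. The proof of Lemma \ref{lem:sym} works for every polyhedral cone. It would be interesting to find other polyhedral penalties for which the face dimension can be controlled as directly as in Section \ref{sec:face}.

\appendix
\bigskip
\noindent{\Large\textbf{Appendix. Proofs of the Complements}}

\section{Proof of Theorem \ref{thm:sharp}}

(a) By \eqref{eq:psi} and the conventions at the corners,
\[
\psi(\tau)=\sum_jr_jH(\tau_j/r_j)+\min I-\inf U\qquad\text{on all of }\B.
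\]
At $\tau=r$ this equals $\min I$, which is negative because $I(0)=0$ and $I'(0)<0$. For $\tau\ne r$, let $v>0$ minimize $U$. The bound $\min I\le I(v)$ gives
\[
\psi(\tau)\le\sum_j\Big(r_jH(\tau_j/r_j)+\tau_j\log q(\omega_jv)+\alpha_j\log\big(1-q(\omega_jv)\big)\Big).
\]
The $j$th term is $-r_j$ times the relative entropy between the Bernoulli distributions with parameters $\tau_j/r_j$ and $q(\omega_jv)$. So $\psi(\tau)<0$ unless $\tau_j=r_jq(\omega_jv)$ for every $j$. In that case the second equation of \eqref{eq:roots} reads $\mu(v)=0$, whence $v=t^*$ and $\tau=\tau^*$. Thus $\psi$ is negative except for its zero at $\tau^*$, and $\delta_c=\delta^*$.

(b) Choose $t$ slightly above $t^*$, so that $\mu(t)<0$ and $\nu(t)>\delta$. By the Chernoff bound, the left side of Theorem \ref{thm:finite} is exponentially close to one.

(c) By the central limit theorem, $n^{-1/2}\big(Y(t^*),\,N(t^*)-\delta^*n\big)$ converges in distribution to a centered Gaussian vector. Its covariance is nonsingular. Indeed, $N(t^*)$ has variance of order $n$, and $Y(t^*)$ contains the term $\sum_{i\in S}w_ig_i$, which has variance $\Omega n$ and is independent of all the other terms of both sums. The left side of Theorem \ref{thm:finite} at $t=t^*$ therefore converges to the probability of a quadrant, which is positive. \qed

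\section{Proof of Theorem \ref{thm:rate}}

By Lemma \ref{lem:sym}, it suffices to bound $\Prob\{V>m\}$. The case $f(\g)<0$ has probability at most $\min_{a\ge0}\E e^{-af(\g)}=e^{n\psi(r)}$.

Otherwise $\hat\z=\z(T)$, as in Section \ref{sec:face}. Let $R$ be the set of its nonzero entries outside $S$, and write $|R\cap K_j|=\tau_jn$. If $V>m$, then $\lambda>\delta-\rho$. There are at most $(n+1)^u$ values of $\tau$. For each of them there are at most $e^{n\psi_{com}(\tau)}$ choices of $R$ and of the signs on $R$.

Fix one choice, taking the signs positive by symmetry. When it occurs, the equation $Y(T)=0$ shows that $T$ equals
\[
W=\frac1{nc}\sum_{i\in S\cup R}w_ig_i ,
\]
a centered normal variable of variance $1/(nc)$. The variable $W$ and the vectors $(g_i-Ww_i)_{i\in R}$ and $(g_i)_{i\notin S\cup R}$ are jointly Gaussian and mutually uncorrelated, hence independent. So the choice has probability at most $\beta\zeta$, where
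\[
\beta=\Prob\{g_i>Ww_i\ \forall i\in R\},\qquad \zeta=\Prob\{W\ge0,\ |g_i|\le Ww_i\ \forall i\notin S\cup R\}.
\]

Let $a\ge0$ minimize $I$. It is bounded uniformly in $\tau$, since Jensen's inequality gives $0\ge I(a)\ge\Omega a^2/2-a\max_j\omega_j$. By independence,
\[
\beta\,\Prob\{W\ge a\}\le\Prob\{g_i>aw_i\ \forall i\in R\}=\prod_j\big(q(\omega_ja)/2\big)^{\tau_jn}.
\]
Since $\Prob\{W\ge a\}\ge\varphi(a\sqrt{nc}+1)$, we obtain $\beta\le e^{-n\psi_{int}(\tau)+O(\sqrt n)}$.

Next, $nU(v)\ge(n-1)\psi_{ext}(\tau)+cv^2/2$ for all $v>0$. Conditioning on $W$ therefore gives
\[
\zeta=\sqrt{\frac{nc}{2\pi}}\int_0^\infty e^{-nU(v)}\,dv\le\sqrt n\,e^{-(n-1)\psi_{ext}(\tau)},
\]
and $\psi_{ext}(\tau)\le U(1)$ is bounded on $\B$. Each $\tau$ thus contributes at most $e^{n\psi(\tau)+O(\sqrt n)}$, uniformly in $\tau$. Summing over $\tau$ proves the theorem. \qed

\end{document}
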